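# A tight pseudo-polynomial approximation for three-dimensional strip packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 3D Strip Packing, axis-parallel boxes have to be placed on a base of size $W\times D$ so that the height of the packing is minimal. The problem also describes the scheduling of parallel jobs on a mesh of processors. Unless $\mathrm P=\mathrm{NP}$, no ratio below $2$ is possible, even in time polynomial in $W$ and $D$. The best published absolute ratio is $5$.

We give an algorithm with ratio $2+\varepsilon$ whose running time is polynomial in the input length, $W$ and $D$. This determines the pseudo-polynomial approximability of the problem up to $\varepsilon$. The algorithm rests on a structural result: every packing can be rearranged, at about twice its height, into one of $(WD)^{O_\varepsilon(1)}$ layouts of containers. For rotatable and moldable items, the same result gives ratio $2+\varepsilon$ in time quasi-polynomial in $WD$.

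## 1 Introduction

An instance $I$ of 3D Strip Packing consists of a base $[0,W]\times[0,D]$ with $W,D\in\mathbb N$ and $n$ items. Item $i$ is a box with integral width $w(i)\le W$, depth $d(i)\le D$ and height $h(i)$, measured along the axes $x$, $y$ and $z$. A packing translates the items into the strip $[0,W]\times[0,D]\times[0,\infty)$ so that they are disjoint. Here and below, *disjoint* refers to interiors. We write $\mathrm{OPT}$ for the smallest height of a packing, $|I|$ for the encoding length, and $N:=2WD$. Rounding all positions down keeps a packing feasible, so positions may be taken integral.

We study pseudo-polynomial algorithms, whose running time may depend polynomially on $W$ and $D$. Packing squares into a square is strongly NP-complete [16]. If we give each square height $1$, a yes-instance has $\mathrm{OPT}=1$. A no-instance has $\mathrm{OPT}\ge2$, because in any lower packing one horizontal plane cuts all items. Hence no pseudo-polynomial algorithm has a ratio below $2$ unless $\mathrm P=\mathrm{NP}$. The best published absolute ratio is $5$ [4] (see [15]), and we know of no better one in pseudo-polynomial time. We show that $2$ is the correct threshold.

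**Theorem 1.** *For every $\varepsilon>0$, 3D Strip Packing has a $(2+\varepsilon)$-approximation with running time $|I|^{O(1)}\cdot N^{O_\varepsilon(1)}$.*

An item can be read as a job that occupies a $w(i)\times d(i)$ submesh of a $W\times D$ mesh of processors for $h(i)$ time units.

**Corollary 1.** *The makespan of parallel jobs on a two-dimensional mesh can be approximated within $2+\varepsilon$ in time polynomial in the input length and the number of processors. No ratio below $2$ is possible in this time unless $\mathrm P=\mathrm{NP}$.*

In the *moldable* variant, each item comes with a list of shapes, one of which has to be packed. This includes rotations by 90 degrees about any set of axes.

**Theorem 2.** *For every $\varepsilon>0$, moldable 3D Strip Packing has a $(2+\varepsilon)$-approximation with running time $|I|^{O(1)}\cdot N^{O_\varepsilon(\log N)}$.*

Neither running time is polynomial when $W$ and $D$ are exponentially large. We do not settle that case.

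### Related Work

**3D Strip Packing.** Li and Cheng [17] gave the first constant asymptotic ratios. Later work reached the asymptotic ratios $2+\varepsilon$ [14], about $1.69$ [3], and $3/2+\varepsilon$ [12]. These guarantees have large additive terms. For the absolute ratio, the bounds of Diedrich et al. [6] give $6$, and Buchwald and Scheithauer [4] obtained $5$. Kar, Khan and Rau [15] review these results and improve the ratios for 3D Bin Packing. We use two polynomial-time subroutines.

**Lemma 1** (NFDH, see [5, 15]). *Rectangles with sides at most $\theta$ and total area at most $(1-\theta)^2$ can be packed into the unit square.*

**Lemma 2** ([17], as stated in [15]). *Boxes of total volume $V$, with width and depth at most $1$ and height at most $h$, can be packed on a unit base within height $4V+8h$.*

**Two dimensions.** For Strip Packing, the pseudo-polynomial threshold is $5/4$, by the hardness result of Henning et al. [11] and the algorithm of Jansen and Rau [13]. For 2D Bin Packing, Harren et al. [10] obtained the tight absolute ratio $2$.

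Several of our tools have predecessors.

- Putting discarded thin items into space freed by a rearrangement, instead of on top, is a technique of [13].
- Moving the items along a wall elsewhere to gain slack appears in [10, 12].
- Lemma 3 plays the role of the structural lemma of Bansal et al. [2].
- The order used in Lemma 4 is that of the L-packings of Gálvez et al. [8].
- Logarithmically many scales are used in [1] and, within pseudo-polynomial time, in [9].
- We also use linear grouping [7] and the rounding of Shmoys and Tardos [18].

### Methodology and Organization of this Paper

Suppose that $\mathrm{OPT}=1$. We distribute an optimal packing over two bins of height $1+2\varepsilon$. The first receives the items near the left and the front wall. The second receives the others, and so has free space along these two walls. We then turn both bins into a few containers, discarding some items on the way.

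Discarded items of small height can go on top. The difficulty is caused by *plates*, which are tall and thin but may be almost as long as the base. They have to go into the free space of the second bin, where two perpendicular plates compete for a corner. A small total volume does not resolve this conflict. We therefore give each plate a *deadline*, which says how far from the wall it may stand, and we discard only a small amount at each scale of deadlines. There are $O(\log N)$ scales, and we show that constantly many bits per scale describe the resulting containers.

Section 2 presents the rounding that creates containers. Section 3 treats flat items along two walls. Section 4 proves the structure result, and Section 5 gives the algorithms.

## 2 Rounding Along One Axis

The words *left* and *right* refer to the $x$-axis. The words *in front of* (smaller $y$) and *behind* refer to the $y$-axis.

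A *marked box* is a box together with a set of *thin axes*. Its *mass* is the product of its side lengths along these axes. A family $\mathcal Q$ of marked boxes *covers* a family $\mathcal P$ *with loss $\beta$* if the members of $\mathcal P$ can be assigned fractionally to those of $\mathcal Q$ so that:

- a box is only assigned to boxes that have the same thin axes and are at least as long along all other axes;
- no box receives more than its own mass;
- the unassigned mass is at most $\beta$.

Losses add up when covers are composed. Cutting a box perpendicular to a thin axis preserves the mass, so we do this freely.

*Linear grouping* applies to marked boxes of total mass $M$ that have the same thin axes and agree in all non-thin side lengths but one. We sort them by this length, longest first, and cut them into $q$ groups of equal mass. Suppose each group is replaced by boxes that are no shorter than its shortest member. Then the replacement of group $g$ can receive group $g+1$. The loss is $M/q$ plus the mass by which the replacements fall short.

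Given a set of coordinates called *anchors* on each axis, the *hull* of a box is the smallest box that contains it and has anchors as its coordinates. If a box is disjoint from a box whose coordinates are anchors, then so is its hull.

**Lemma 3.** *Let $m\in\mathbb N$ and $0<\delta,\beta\le1$, and let $\gamma>0$ be sufficiently small in terms of these three numbers. Let $L\le2$, let $\mathcal A\subseteq[0,L]$ contain $0$ and $L$, and let $\mathcal L\subseteq[\delta,1]$, where $|\mathcal A|,|\mathcal L|\le m$. Let $p_1,\dots,p_m:[0,L]\to[0,m]$ be step functions. Then there are a finite set $S\subseteq(0,L)$ and a nondecreasing map $\rho:[0,L]\to[0,L]$ such that*

1. *$\rho(x)\le x$ for all $x$, and $\rho(a)=a$ for $a\in\mathcal A$;*
2. *$\rho(x+\ell)\ge\rho(x)+\ell$ for $\ell\in\mathcal L$ and $x+\ell\le L$;*
3. *$\rho(s)\ge\rho(x)+\gamma$ for $s\in S$ and $x<s$;*
4. *$\gamma\sum_{s\in S}p_c(s)\ge\int p_c-\beta$ for all $c$.*

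*Each value of $\rho$ is an integer combination of $\gamma$ and elements of $\mathcal A\cup\mathcal L$.*

*Proof.* Put $\alpha:=\beta/(8m)$ and $\Delta:=2\gamma(2/\delta+1)/\alpha$. Let $U$ be the set of sums $a+\ell_1+\dots+\ell_r\le L$ with $a\in\mathcal A$, $r\ge0$ and $\ell_i\in\mathcal L$. Then $|U|\le m(m+1)^{2/\delta}$.

*Step 1: Choosing $S$.* Cut $[0,L]$ into cells of length $\gamma/(1-\alpha)\le2\gamma$, ignoring an incomplete last cell. Draw one uniform point in each cell, independently. Let $S$ consist of the points at distance at least $\Delta$ from $U$. For small $\gamma$, the left side of property 4 has expectation at least
$$\int p_c-2\alpha m-m(2\Delta|U|+2\gamma)\ \ge\ \int p_c-\beta/2 .$$
Its variance is at most $2\gamma m^2$. By Chebyshev's inequality, property 4 fails for a given $c$ with probability at most $8\gamma m^2/\beta^2<1/m$. Fix an outcome in which it holds for all $c$.

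*Step 2: Defining $\rho$.* Choose $a\in\mathcal A$ with $a\le x$, and disjoint open intervals in $[a,x]$ with lengths $\ell_1,\dots,\ell_r\in\mathcal L$. Let $k$ be the number of points of $S\cap(a,x]$ outside these intervals. Let $\rho(x)$ be the maximum of $a+\sum\ell_i+k\gamma$ over all such choices. Monotonicity, properties 2 and 3, and $\rho(a)\ge a$ follow by extending a choice.

It remains to show $\rho(x)\le x$. The uncovered part of $[a,x]$ has length $t=x-a-\sum\ell_i$ and consists of at most $2/\delta+1$ intervals. Hence
$$k\gamma\le(1-\alpha)t+2\gamma(2/\delta+1),$$
which is at most $t$ if $t\ge\Delta$. If $t<\Delta$, every uncovered point has distance less than $\Delta$ from $U$, so $k=0$. ∎

We apply the lemma to disjoint marked boxes whose $x$-intervals lie in $[0,L]$, with $\mathcal A$ as the anchors. The boxes that are thin along $x$ are divided into classes. We let $p_c(s)$ be the sum of mass divided by width over the boxes of class $c$ that contain $x=s$ in their interior. Thus $\int p_c$ is the mass of the class.

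To *round toward $0$*, we treat a box with interval $[x,x']$ as follows.

- If it is thin along $x$, we replace it by one copy with interval $[\rho(s)-\gamma,\rho(s)]$ for each $s\in S\cap(x,x')$.
- If it is not thin along $x$ and both ends are anchors, it stays.
- Otherwise it must come with a prescribed length $\ell\in\mathcal L$, $\ell\le x'-x$, and it gets the interval $[\rho(x),\rho(x)+\ell]$.

Every new interval lies in $[\rho(x),\rho(x')]$. This gives the following.

**Observation 1.** The new boxes are disjoint. Each lies in the hull of the box it came from and ends no further to the right. Each class loses mass at most $\beta$, and all thin $x$-sides become $\gamma$.

Rounding toward the other end, or along another axis, is symmetric.

## 3 Reordering Flat Items Along Two Walls

A flat item has two long sides, and linear grouping handles only one of them. Near two adjacent walls, the second side can be extended instead.

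Fix $\eta\in(0,1)$. A *front box* crosses the plane $y=\eta$ and ends at some $x>\eta$. Its *length* is its width. A *left box* crosses the plane $x=\eta$ and ends at some $y>\eta$. Its length is its depth.

**Lemma 4.** *Let $[0,1]^2\times[0,H]$, $H\le2$, be divided into horizontal bands of height $b$, a power of $1/2$. Let it contain at most $m$ obstacles, which are boxes that span whole bands. Let the bands be cut into layers. Suppose each layer contains disjoint marked boxes that span the layer and avoid the obstacles, each designated as a front or a left box and of length at least $\gamma$. All of them have the thin axis $z$. Those of length exactly $\gamma$ may also be thin along their length, and there are no other thin axes.*

*Then these boxes are covered with loss $\varepsilon$ by at most $M$ disjoint marked boxes that avoid the obstacles. The $z$-coordinates of the new boxes are multiples of a power $\gamma_z$ of $1/2$, and $M$ and $\gamma_z$ depend only on $m,b,\gamma,\varepsilon$. Their other coordinates are integer combinations of $1$, obstacle coordinates and the given lengths.*

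*Proof.* A layer contains at most $k:=\lceil2/\gamma\rceil$ boxes. We use $0$, $1$ and the obstacle coordinates as anchors on the $x$- and $y$-axes.

*Step 1: Ordering a layer.*

*Claim.* The boxes of a layer can be ordered so that each lies left of all earlier front boxes and in front of all earlier left boxes.

*Proof.* The front boxes are separated along $x$, and the left boxes along $y$. If one kind is missing, we are done. Otherwise let $f$ be the rightmost front box and $r$ the rearmost left box. If neither can come first, then some left box $r'$ ends to the right of the start of $f$, and some front box $f'$ ends behind the start of $r$. So $r'$ ends after $f'$ starts in $x$, and $f'$ ends after $r'$ starts in $y$. The two opposite inequalities hold by comparison with $\eta$. Thus $f'$ and $r'$ overlap, a contradiction. Remove a box that can come first and repeat. ◁

*Step 2: Grouping and shifting.* Put two layers into the same class if they lie in the same band and their boxes, in this order, have the same kinds, thin axes and horizontal hulls. For $i=1,\dots,k$ we refine each class that has an $i$th box. We sort its layers by the length of this box and cut them into $q$ groups of equal total height, splitting layers if necessary. The groups are the new classes.

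Suppose the $i$th box is a front box. We replace it as follows.

- Its new width is the smallest width in its group.
- Its right end is the minimum of the right end of its hull and the new left ends of the earlier front boxes.
- Its $y$-interval starts at the front of its hull. It ends at the minimum of the back of its hull and the new front ends of the earlier left boxes.

Left boxes are treated symmetrically.

By induction and the claim, the left end of a front box does not decrease and its new $y$-interval contains the old one. The symmetric statement holds for left boxes. So each new box lies in the old hull and avoids the obstacles. By construction, it also avoids all earlier boxes.

The new depth of a front box is the same in all $q$ groups of its class, since it depends only on the hull and on earlier rounds. Hence the new $i$th boxes of one group can receive the old $i$th boxes of the next. The total loss is at most $2k/q$.

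*Step 3: Merging.* All layers of a final class now have the same cross-section. We reorder the layers within each band so that each class is contiguous, merge its layers, and round its height down to a multiple of $\gamma_z$. The number of classes is bounded in terms of $m,b,\gamma,q$. For large $q$ and small $\gamma_z$, the total loss is at most $\varepsilon$. ∎

## 4 Structure Result

We scale the base to the unit square and consider a packing of height at most $1$. Its $x$-coordinates are multiples of $1/W$, and its $y$-coordinates are multiples of $1/D$. All parameters are powers of $1/2$, and $\varepsilon\le1/8$. *Constant* means bounded in terms of $\varepsilon$.

We choose the parameters by three applications of the pigeonhole principle. Each runs through a fixed decreasing sequence of thresholds and counts every item at most twice. So there are constantly many possible outcomes.

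1. Choose $\mu_z<\delta_z\le\varepsilon$ so that the items with height in $(\mu_z,\delta_z]$ have volume at most $\varepsilon$. We discard these items. Higher items are *tall* and lower ones are *flat*. Put
$$b:=\varepsilon\delta_z,\qquad K:=2/b,\qquad H:=1+2\varepsilon.$$
Stretch all $z$-positions by the factor $H$. Then round the positions and heights of the tall items up to multiples of $b$. No overlap arises, since $2b\le2\varepsilon h(i)$. The packing now consists of at most $K$ *bands* of height $b$. From now on, the height of a tall item is its rounded height.

2. Choose $\eta\le\varepsilon/8$ and $\tau:=\eta/1024$ so that the flat items that start in $(\tau,\eta)$ along $x$ or $y$ have volume at most $\varepsilon$. Put
$$\theta:=\frac{\tau}{2^{10}K^2},\qquad\lambda:=\frac{\theta}{4K},\qquad\beta:=\frac{\lambda\tau b}{16}.$$

3. Choose $\mu<\delta\le\beta$ so that the items with width or depth in $(\mu,\delta]$ have volume at most $\beta$.

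The gaps between consecutive thresholds are fixed as follows. Steps 2 to 4 in the proof of Lemma 7 create boxes whose thin sides are bounded from below in terms of $\varepsilon,\delta_z,\eta,\delta$ alone. We require that $\mu$ is at most $\theta$ times this bound and at most $\varepsilon\delta/32$. We require that $\mu_z$ is at most $\theta$ times this bound for each of the finitely many pairs $\eta,\delta$ that can follow $\delta_z$.

We use two kinds of *containers*.

- The first kind is a marked box. An item *fits* if its length is at most $\theta$ times the side of the box along each thin axis, and at most the side along the other axes. Its *size* is the product of its relative lengths along the thin axes. The *capacity* is $1-4\theta$. The exception is a box without thin axes, called a *slot*, where all sizes and the capacity are $1$.
- The second kind is a *heap*, a box with one distinguished axis. An item fits if its length is at most $1/16$ of the side along this axis, and at most the side along the others. Its size is its relative volume, and the capacity is $1/16$.

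A *fractional assignment* distributes each item over containers in which it fits, without exceeding any capacity.

Next we define the deadlines. An *$x$-plate* is a tall item $P$ with $w(P)\le\tau$ and $d(P)>1/2$. If it starts at $x_P$, its *offset* is $f(P):=\min\{x_P+w(P),\,1-x_P\}$. All $x$-plates cross $y=1/2$. By considering each band separately, we get:

> (F) The $x$-plates have total width at most $K$. Those within distance $\sigma$ of one wall have total width at most $K\sigma$, so those with $f\le\sigma$ have total width at most $2K\sigma$.

The *deadline* of $P$ is $\varphi(P):=\tau$ if $d(P)\le1-\tau$. Otherwise it is
$$\varphi(P):=\min\bigl\{\tau,\ \max\{f(P'):P'\text{ an $x$-plate},\ h(P')=h(P),\ d(P')\ge d(P)\}\bigr\}.$$
Note that $\varphi(P)\ge\min\{\tau,f(P)\}$. The definitions for $y$-plates, and all statements about them, are symmetric.

**Observation 2.** If $P$ is an $x$-plate and $Q$ is a $y$-plate with $h(P)+h(Q)>H$, then $w(Q)\le1-\varphi(P)$ or $d(P)\le1-\varphi(Q)$.

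*Proof.* This is clear if $d(P)\le1-\tau$ or $w(Q)\le1-\tau$. Otherwise let $P'$ and $Q'$ attain the maxima. They overlap in $z$, so they are separated along $x$ or $y$. In the first case, $w(Q)\le w(Q')\le1-f(P')\le1-\varphi(P)$. The second case is symmetric. ∎

Put $\sigma_j:=\tau2^{-j}$ and $J:=\lceil\log_2N\rceil$. All offsets and deadlines exceed $\sigma_J$. The *frame* is the union of the four strips of thickness $\tau$ along the walls. A *frame item* is an item contained in one of these strips. A *wall plate* is a plate with $f\le\tau$, and its *scale* is the index $i$ with $f\in(\sigma_{i+1},\sigma_i]$.

We now build containers for each wall and scale. Those of a scale $i$ with $\sigma_i\le\lambda\tau$ are called *deep*. For each wall and band, the *guard* is the box that runs along the whole wall and reaches from it to the innermost face of a deep container of this wall in the band.

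**Lemma 5.** *There are disjoint wall containers, constantly many per wall and scale, with the following properties.*

1. *The wall containers and the guards avoid all items that are not frame items.*
2. *Except for a discarded part, the wall plates can be distributed fractionally over wall containers in which they fit, with total size at most $1$ in each. A plate assigned to a slot has this slot to itself.*
3. *Among the wall $x$-plates with $\varphi\le\sigma_j$, the discarded part has total width at most $(2K+12)\lambda\sigma_j$, and each plate without a slot has width at most $\lambda\sigma_j$. The same holds for $y$-plates.*

*Proof.* First discard all wall plates with $f\le\lambda\varphi$. Then consider the remaining plates of one scale $i$ at the left wall. The other walls are symmetric.

*Step 1: Large plates.* Fix constants $\lambda=\kappa_0>\kappa_1>\dots>\kappa_{K/\lambda}$, each small enough in terms of its predecessor. By (F), there is an $r$ such that the plates with width in $(\kappa_{r+1}\sigma_i,\kappa_r\sigma_i]$ have total width at most $\lambda\sigma_i$. We discard them. Wider plates are *large*. There are at most $K/\kappa_r$ of them, and each gets a slot at its own position. We also discard the narrower plates that cross $x=\sigma_{i+1}$. Their total width is at most $K\kappa_{r+1}\sigma_i\le\lambda\sigma_i$. We do this for all scales before continuing.

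*Step 2: The other plates.* They lie in $[\sigma_{i+1},\sigma_i]$, and we mark $x$ as their thin axis. For each height, we apply linear grouping to their depths and use the groups as classes.

The anchors are the ends of the interval and the faces of large plates inside it. At most $K$ large plates of other scales reach into the interval, so there are constantly many anchors. We apply Lemma 3 with $\mathcal L=\emptyset$, measuring lengths in units of $\sigma_i$, and round toward the wall. With enough groups and enough accuracy, the new boxes cover the plates with loss $\lambda\sigma_i$. They have width $\gamma_r\sigma_i$ for a constant $\gamma_r$. The plates fit if we choose $\kappa_{r+1}\le\theta\gamma_r$.

*Step 3: Disjointness.* The containers of one wall are disjoint by Observation 1. Each container has the $y$- and $z$-interval of some plate $P$, and its right face is at most $f(P)$. An item that is not a frame item and overlaps $P$ in $y$ and $z$ lies to the right of $P$. Hence it avoids the container.

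If $P$ overlaps in $z$ with a plate $Q$ of the front wall, then $Q$ lies right of $P$ or $P$ lies behind $Q$. Both relations carry over to their containers. The other corners are symmetric.

A remaining plate with $f(P)\le\lambda\tau$ has $\varphi(P)<\tau$, and so $d(P)>1-\tau$. It overlaps in $y$ with every item that is not a frame item. Such an item therefore lies to the right of all deep containers of the left wall in its bands, and it avoids the guards.

*Step 4: The discarded part.* Consider plates with $\varphi\le\sigma_j$. Those discarded at the start have $f\le\lambda\sigma_j$, so their total width is at most $2K\lambda\sigma_j$. The others have a scale $i\ge j$, since $f\le\varphi$. Each wall and scale loses at most $3\lambda\sigma_i$, which sums to at most $12\lambda\sigma_j$. A plate of scale $i$ that is not large has width at most $\lambda\sigma_i$. ∎

The discarded plates will go into the second bin, in containers called *stacks*. Consider a height $h\le H$ that is a multiple of $b$, and an index $0\le j<J$. Let $a_{h,j}$ be the largest element of $\{0,\sigma_J,\dots,\sigma_0\}$ such that $d(P)\le1-a_{h,j}$ for all $x$-plates $P$ with height $h$ and $\varphi(P)>\sigma_{j+1}$. This number is nonincreasing in $j$.

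The $x$-stack $(h,j)$ has the thin axis $x$, width $\sigma_j/(4K)$, $y$-interval $[a_{h,j},1]$ and $z$-interval $[0,h]$. For each $j$, these stacks stand side by side in $x\in[\sigma_{j+2},\sigma_{j+1}]$. The $y$-stacks are defined symmetrically with numbers $a'_{h,j}$, except that their $z$-interval is $[H-h,H]$.

**Lemma 6.** *The stacks are disjoint.*

*Proof.* Suppose that the $x$-stack $(h,j)$ overlaps the $y$-stack $(h',j')$. Then $h+h'>H$, $a_{h,j}<\sigma_{j'+1}$ and $a'_{h',j'}<\sigma_{j+1}$. So there are an $x$-plate $P$ of height $h$ and a $y$-plate $Q$ of height $h'$ with
$$1-w(Q)<\sigma_{j+1}<\varphi(P)\qquad\text{and}\qquad1-d(P)<\sigma_{j'+1}<\varphi(Q).$$
This contradicts Observation 2. ∎

**Lemma 7 (Structure Lemma).** *The items have a fractional assignment to disjoint containers in $[0,1]^2\times[0,2+132\varepsilon]$. These consist of the deep wall containers, the stacks, and constantly many other containers. For a constant $c$, all horizontal coordinates are multiples of $1/(c\,WD\,2^J)$, and all vertical coordinates are multiples of $1/c$.*

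*Proof.* We use two bins $A$ and $B$ with unit base and height $H$. We put $B$ on top of $A$, and above it a heap with unit base, height $128\varepsilon$ and distinguished axis $z$. Bin $A$ receives the wall containers, and bin $B$ receives the stacks.

*Step 1: Discarding and splitting.* The wall plates are handled by Lemma 5. We discard all other frame items. Of the rest, we discard:

- items with width or depth in $(\mu,\delta]$;
- items of width at most $\mu$ that cross $x=\eta$, and items of depth at most $\mu$ that cross $y=\eta$, which have total volume at most $4\mu\le\beta$;
- flat items that start in $(\tau,\eta)$ along $x$ or $y$, or that lie in $\{x\le\eta\}$ or $\{y\le\eta\}$.

Each remaining horizontal side is either at most $\mu$, in which case we mark its axis as thin, or larger than $\delta$. For flat items, $z$ is thin as well. Items without a thin axis are *big*, and there are constantly many of them. The items inside $[\eta,1]^2\times[0,H]$ go to $B$, and the others go to $A$.

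*Step 2: Bin $B$.* Stretch these items and their positions horizontally by the factor $1+\eta/4$. They then fit on a square of side $1-\eta/2$, which we move to $[\eta/2,1]^2$. Each non-thin horizontal side has grown by more than $\eta\delta/4$. We can thus shrink it so that both ends are multiples of $\eta\delta/8$, and it still holds the item.

We use these multiples as horizontal anchors and the band borders as vertical anchors. A class consists of the boxes with the same thin axes and the same other side lengths. There are constantly many classes. The functions $p_c$ are bounded by a constant, because the boxes are disjoint and their non-thin sides are at least $\min\{\delta,b\}$.

We round along $x$, $y$ and $z$ in turn, with $\mathcal L=\emptyset$. The result covers the items with loss $\beta$, and each big item has its own slot. All sides of the new boxes are bounded from below by a constant, so there are constantly many of them.

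*Step 3: Tall and narrow items in bin $A$.* Along each horizontal axis, a remaining flat item either starts at or after $\eta$, or starts at or before $\tau$ and ends after $\eta$. A flat item of $A$ is a front box if it crosses $y=\eta$, and we regard it as a left box otherwise. It is *broad* if its length exceeds $\delta$, and *narrow* otherwise. Narrow front boxes lie in $x\ge\eta$, and all left boxes lie in $y\ge\eta$.

Cut the flat items into layers at the band borders and at all their top and bottom faces. Put $\nu:=\varepsilon\delta/32$. In each layer, discard every narrow front box whose $x$-distance from a broad front box is less than $\nu$. Do the same for left boxes along $y$. A layer has at most $1/\delta$ broad boxes of each kind, so the discarded volume is at most $4H(\nu+\mu)/\delta\le\varepsilon$.

In each band, the $x$-intervals of the broad front boxes form a union of at most $1/\delta$ intervals, which we call their *territory*. The broad left boxes have a territory on the $y$-axis. The anchors are:

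- $\eta$ and the multiples of $\nu$;
- the ends of the territories;
- the coordinates of the big items of $A$, of the guards, and of the wall containers that are not deep.

There are constantly many anchors.

We now round the tall items and the narrow flat items. Tall items with two thin axes are classified by height. For tall items with one thin axis, we apply linear grouping to the long horizontal side, separately for each thin axis and height. For narrow flat items, we group the long horizontal side separately for front and left boxes. The groups are the classes, and the prescribed length of a box is the smallest length in its group. The masses and the functions $p_c$ are again bounded by constants.

Along $x$, we round toward $0$ on $[0,\eta]$ and toward $1$ on $[\eta,1]$. Intervals that cross $\eta$ stay unchanged. The two maps together form one nondecreasing map $\rho$, and an unchanged interval $[x,x']$ also lies in $[\rho(x),\rho(x')]$. Hence the new boxes are disjoint and lie in the old hulls. We then do the same along $y$, with the same $\gamma\le\delta$.

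With enough groups and enough accuracy, the loss is at most $\beta$. The tall items are now covered by constantly many boxes, including one slot for each big item. The narrow flat items are covered by front and left boxes of length $\gamma$, each spanning one layer. By Lemma 5 and the choice of anchors, all new boxes avoid the wall containers and the guards.

*Claim.* The new boxes avoid the broad flat items, which have not been moved.

*Proof.* Let $g$ be a broad front box, and let $i$ be a tall or narrow item that meets its layer.

*Case 1: $i$ starts at $y\ge\eta$.* Then it starts at $x<\eta$, so it lies behind $g$ or left of $g$. The rounding neither decreases its front end nor increases its right end.

*Case 2: $i$ starts at $y<\eta$ and is tall.* Since it is not a frame item, it ends at $y>\tau$. It therefore overlaps in $y$ and $z$ with all broad front boxes of the band. So its $x$-interval avoids their territory, and so does that of its hull.

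*Case 3: $i$ starts at $y<\eta$ and is narrow.* Then it is a front box with $x$-distance at least $\nu$ from $g$. Its hull extends it by less than $\nu$ on each side.

For a broad left box, exchange $x$ and $y$. ◁

*Step 4: Flat items in bin $A$.* We apply Lemma 4 to the broad flat items and the boxes that replaced the narrow ones. The obstacles are the boxes for tall items, the guards, and the wall containers that are not deep. We obtain constantly many boxes with a further loss of $\varepsilon$.

All boxes from Steps 2 to 4 become containers. By the choice of $\mu$ and $\mu_z$, the assigned items fit, and their total size in each container is at most $1$. For these containers and the wall containers, except for slots, we multiply the assigned fractions by $1-4\theta$ and discard the rest. All capacities are now respected.

*Step 5: Placing the discarded items.*

*Items that are not tall.* Five sources contribute a volume of at most $\varepsilon$ each:

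- the heights in $(\mu_z,\delta_z]$;
- the starting points in $(\tau,\eta)$;
- the strips along the walls;
- the narrow boxes close to broad ones;
- Lemma 4.

The other losses add at most $4\beta+8\theta$. The total is below $8\varepsilon$, and all heights are at most $\varepsilon$. So these items can be assigned to the top heap.

*Tall items that are not plates.* Each of them has one horizontal side of at most $\tau$, and the other is then at most $1/2$. Their volume is at most $4\tau H$ in the frame and at most $6\beta+8\theta$ outside it, hence at most $6\tau$ in total.

In $B$, we add the heap $[\eta/4,\eta/2]\times[1/2,1]\times[0,H]$ with distinguished axis $x$, and its mirror image with distinguished axis $y$. They avoid the stacks and the containers of Step 2. Each admits a thickness of $\eta/64\ge\tau$ and a volume of $\eta/128=8\tau$, which suffices.

*Plates.* A discarded $x$-plate with height $h$ and $\varphi\in(\sigma_{j+1},\sigma_j]$ is assigned to the $x$-stack $(h,j)$. Its depth fits by the definition of $a_{h,j}$. Its width is at most $\lambda\sigma_j=\theta\sigma_j/(4K)$. For wall plates this is part of Lemma 5. Any other discarded plate has $\varphi=\tau$, so $j=0$, and its width is at most $\delta\le\lambda\tau$.

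By Lemma 5 and (F), the wall plates contribute a total width of at most $(2K+12)\lambda\sigma_j+8\theta K\sigma_j$. The other plates occur only for $j=0$. Each has volume at least $b/2$ times its width, so they contribute at most $12\beta/b+4\theta K\le\lambda\tau+4\theta K$. By the choice of $\theta$ and $\lambda$, the sum is less than $\sigma_j/(64K)$. This is within the capacity of the stack. The $y$-plates are symmetric.

*Height and coordinates.* The height is $2H+128\varepsilon=2+132\varepsilon$. We take all values $\gamma$ to be powers of $1/2$. Every horizontal container coordinate is then an integer combination of multiples of $1/W$ and $1/D$, constant powers of $1/2$, and the products of such powers with the numbers $\sigma_j$. Every vertical coordinate is an integer combination of constant powers of $1/2$. ∎

## 5 Algorithms

Both algorithms enumerate layouts of containers and test each layout with a linear program. The following lemma turns a solution into a packing.

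**Lemma 8.** *Given disjoint containers, we can decide in polynomial time whether a fractional assignment exists. If it does, we can pack all items into the containers in polynomial time.*

*Proof.* The fractional assignments are the solutions of a linear program. We round a solution as in [18]. For each container, list its items by nonincreasing size. Cut the list into portions of total fraction $1$, the last one possibly smaller. This gives a fractional matching of all items to portions, so there is an integral one.

An item matched to a portion is no larger than the average item of the previous portion. Hence each capacity is exceeded by at most the size of one fitting item. A slot has only one portion and receives at most one item.

Scale each container to a unit cube. A heap has load at most $1/8$, and Lemma 2 packs it within $4/8+8/16=1$. The other containers that are not slots have load at most $1-3\theta$. With one thin axis, we line the items up. With two, we use Lemma 1.

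With three thin axes, we sort the items by decreasing height and form maximal consecutive groups of base area at most $(1-\theta)^2$. Each group is packed as one level by Lemma 1. Every level but the last has base area at least $1-2\theta$. So the total height is at most $\theta+(1-3\theta)/(1-2\theta)\le1$. ∎

### 5.1 Strip Packing without Rotations

The algorithm has the following steps.

1. Try all values $T=h_{\max}(1+\varepsilon)^k$ up to $(1+\varepsilon)n\,h_{\max}$, where $h_{\max}$ is the largest height, and scale the heights by $1/T$.
2. Try all outcomes for the parameters of Section 4. They determine the plates and their rounded heights. Skip the guess if the $x$-plates have total width above $K$ or the $y$-plates have total depth above $K$.
3. Guess the stacks and the constantly many other containers of Lemma 7.
4. Guess the deep wall containers.
5. If the containers are disjoint and lie in $[0,1]^2\times[0,2+132\varepsilon]$, apply Lemma 8. Return the lowest packing found.

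One value $T$ lies in $[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$. For this value, Lemma 7 applies, and we obtain a height of at most $(2+132\varepsilon)(1+\varepsilon)\mathrm{OPT}$. It remains to bound the number of guesses. We use that there are only $2^{O(J)}$ monotone sequences of length $O(J)$ in an ordered set of size $O(J)$. The hidden constants depend on $\varepsilon$.

*Step 3: Stacks and other containers.* Each coordinate has $N^{O(1)}$ possible values, so constantly many containers can be guessed directly. The stacks are determined by the monotone sequences $(a_{h,j})_j$ and $(a'_{h,j})_j$, of which there are at most $2K$.

*Step 4: Deep wall containers.* Guessing their coordinates directly would take quasi-polynomial time, so we first bring them into a normal form.

**Lemma 9.** *The deep wall containers of Lemma 7 can be moved and lengthened, keeping all containers disjoint, so that they form one of $N^{O_\varepsilon(1)}$ arrangements. These arrangements can be enumerated from the guesses of Steps 1 to 3.*

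*Proof.* We use the notation from the proof of Lemma 5 and put $\kappa_*:=\kappa_{K/\lambda}$.

*Step 1: The large plates.* For each height, order the $x$-plates by nonincreasing depth, breaking ties by index. Let $s(P)$ be the total width of $P$ and its predecessors. Call $P$ *dominant* if
$$w(P)>\frac{\lambda\kappa_*}{2K}\,s(P).$$
This depends only on the input and the guesses. The values $s(P)$ lie in $[1/W,K]$, and each dominant plate multiplies the preceding value by at least a fixed constant larger than $1$. So there are $O(J)$ dominant plates.

Let $P$ be a large plate of a deep scale $i$. Then $\varphi(P)<f(P)/\lambda\le\tau$. By the definition of $\varphi$, the plate $P$ and all its predecessors have offset at most $\varphi(P)$. By (F),
$$s(P)\le2K\varphi(P)<\frac{2K\sigma_i}{\lambda}<\frac{2K\,w(P)}{\lambda\kappa_*}.$$
Thus $P$ is dominant. Moreover, $\kappa_*\sigma_i<w(P)\le\sigma_i$ leaves constantly many values for $i$. For each dominant $x$- or $y$-plate, we guess whether it has a deep slot, and if so, its wall and scale. This gives $2^{O(J)}$ possibilities.

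*Step 2: Distances from the walls.* Each wall has constantly many containers per scale. For each wall and deep scale, we guess the index $r$, the number of containers, their $z$-intervals, and their order by inner face. There are again $2^{O(J)}$ possibilities, and all thicknesses are now known.

We push the deep containers toward their wall in this order. Each stops at the wall or at an earlier container that shares a band with it. Their distances from the wall are then determined.

No container moves away from its wall, so each stays inside the guards. In each band, the deep containers are closer to their wall than its other containers. The relations between containers of adjacent walls from the proof of Lemma 5 are preserved as well. Hence all containers remain disjoint.

*Step 3: The ends.* Consider a deep container of the left or right wall. We lengthen it toward the front until it meets the wall or a front-wall container that overlaps it in $x$ and $z$. We do the same toward the back. It stays inside the guards, so it meets no other container. Afterward, we lengthen the deep containers of the front and back wall in the same way. Each end is now a wall or the inner face of a container at an adjacent wall, which is one of $O(J)$ known values.

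Take two deep containers of the left wall with the same $z$-interval. The $x$-interval of every front-wall container contains $1/2$. So if such a container overlaps the outer of the two in $x$ and $z$, it also overlaps the inner one. Hence the front ends are monotone in the distance from the wall. The same holds for each wall and each end. All ends are therefore described by at most $8K^2$ monotone sequences, which gives $2^{O(J)}$ possibilities.

Finally, $2^{O(J)}=N^{O_\varepsilon(1)}$. ∎

These changes keep all thin sides and do not shorten any other side, so the fractional assignment remains valid. For each of the $O_\varepsilon(\log n)$ values of $T$, we test $N^{O_\varepsilon(1)}$ layouts with $O_\varepsilon(\log N)$ containers each. Rescaling $\varepsilon$ proves Theorem 1. Corollary 1 follows by rounding the positions down to integers, together with the lower bound from the introduction.

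### 5.2 Rotations and moldable items

Delete all shapes that do not fit on the base. Let $h^*$ be the maximum over all items of the smallest height among their shapes. Then $h^*\le\mathrm{OPT}\le nh^*$, so we can guess $T$ as before. Lemma 7 applies to an optimal packing with its chosen shapes.

These shapes are unknown, so we cannot compute the dominant plates. Instead, we guess all coordinates of the $O_\varepsilon(\log N)$ containers, which gives $N^{O_\varepsilon(\log N)}$ layouts. In Lemma 8, an item fits in a container if one of its shapes does, and we use the fitting shape of smallest size. This proves Theorem 2.

## 6 Conclusion

We have shown that the pseudo-polynomial approximation threshold of 3D Strip Packing, and of scheduling parallel jobs on a two-dimensional mesh, is $2$.

The main remaining question is whether the ratio $2+\varepsilon$ can be reached in polynomial time when $W$ and $D$ are encoded in binary. Our approach would have to avoid the enumeration over all scales of plates. It is also open whether the ratio can be exactly $2$, and whether Theorem 2 holds in pseudo-polynomial time.
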